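\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
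\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Thin Orbits of Heegner Points]{Equidistribution of Thin Orbits of Heegner Points and Growth in $\SL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the supersingular reductions of the orbit of a Heegner point of conductor $c$ under a subgroup $H$ of the ring class group. The orbit is shown to equidistribute as soon as $H$ has inertia of order at least $3$ at enough primes dividing $c$. This holds with a rate, uniformly in the fundamental discriminant, and simultaneously at any fixed set of inert primes. Inertia of order $2$ does not suffice. For square-free conductors whose prime factors are bounded by a power of $\log c$, and for subgroups generated by inertia, this locates the threshold: orbits equidistribute when $\#H\ge(2+\eps)^{\omega(c)}$, and can reduce to a single point when $\#H=2^{\omega(c)}$. The threshold is smaller than every power of the discriminant. The proof combines an entropy argument with product theorems in $\SL_2$.
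\end{abstract}

\maketitle

\section{Introduction}

Jetchev and Kane \cite[Thm.~1.1]{JK} proved that the full Galois orbit of a Heegner point of discriminant $-d=Dc^2$ equidistributes among the supersingular points modulo an inert prime as $d\to\infty$. The case $c=1$ is due to Michel \cite{Mi} and to Elkies, Ono and Yang \cite{EOY}. For fixed $D$ and $c=p^n$, Cornut and Vatsal \cite{CV} treated several reductions at once. Simultaneous reductions of full orbits with $D$ varying have since been handled by Aka, Luethi, Michel and Wieser \cite{ALMW} under two splitting conditions, and by Blomer, Brumley and Radziwi\l\l\ \cite{BBR} under a mild zero-free hypothesis. Kim \cite{Kim} has proved the related mixing conjecture.

A full orbit has $d^{1/2+o(1)}$ points, and much less is known about the orbits of subgroups. For CM points of fundamental discriminant on the modular surface, Michel and Venkatesh \cite[Conj.~1]{MV} conjectured that $d^{\delta}$ points suffice, for any $\delta>0$. Subconvexity bounds cover the subgroups whose \emph{index} is a small power of $d$; see \cite{Mi,HM,Ve} and, most recently, Humphries and Yang \cite{HY}. Even under the Lindel\"of hypothesis that method stops at orbits of size $d^{1/4}$. Smaller orbits are accessible when they are essentially unions of complete Hecke orbits, as in \cite[\S5]{JK}.

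In this paper we show that a complete Hecke orbit at $p$, which has $p+1$ points, may be replaced by any three of its points, provided that this is done at many primes. Two points are not enough.

\subsection{Notation and hypotheses}
Fix $N\ge1$ and distinct primes $\ell_1,\dots,\ell_r$ not dividing $N$. Let $\Omega$ be the set of pairs $(D,c)$ in which $D<0$ is a fundamental discriminant, the prime factors of $N$ split in $K=\Q(\sqrt D)$, each $\ell_i$ is inert in $K$, and $c$ is prime to $N\ell_1\cdots\ell_r$. Put $d=|D|c^2$. Write $\cO_c$ for the order of conductor $c$, $K[c]$ for its ring class field, and $h_D$ for the class number of $K$. As in \cite{JK}, $\Gamma_{D,c}\subset X_0(N)(K[c])$ is a $\Gal(K[c]/K)$-orbit of Heegner points of conductor $c$.

For a subgroup $H\subset\Gal(K[c]/K)$ and a prime $p\mid c$ we put
$$H_p:=H\cap\Gal(K[c]/K[c/p]).$$
When $p^2\nmid c$, this is the inertia subgroup of $H$ at $p$. The number of distinct prime factors of $c$ is $\omega(c)$. Implied constants may depend on $N$ and the $\ell_i$, but those in exponents depend only on $r$. Norms of functions on finite sets refer to counting measure.

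\subsection{Measures on the supersingular points}
Let $X_i$ be the set of supersingular points of $X_0(N)$ in characteristic $\ell_i$. These are classes of \emph{enhanced} curves, that is, curves with a cyclic subgroup of order $N$. Put $X=X_1\times\dots\times X_r$. Let $\mu_{\can}$ be the probability measure on $X$ for which the mass of $(s_1,\dots,s_r)$ is proportional to $\prod_i1/\#\mathrm{Aut}(s_i)$. A choice of places above the $\ell_i$ gives a map $\red:\Gamma_{D,c}\to X$. For $x\in\Gamma_{D,c}$ define
$$\mu_{H,x}(s):=\frac{\#\{h\in H:\red(hx)=s\}}{\#H}.$$
The theorem of Jetchev and Kane concerns $r=1$ and $H=\Gal(K[c]/K)$.

\subsection{Main results}

\noindent\emph{1. Equidistribution of thin orbits.}

\begin{thm}\label{thm:main}
There is a constant $C=C(r)\ge1$ with the following property. Let $(D,c)\in\Omega$, let $H\subset\Gal(K[c]/K)$ be a subgroup, let $w\ge3$ be an integer, and let $\rho\ge5$. Suppose that $\#H_p\ge w$ for $k$ prime divisors $p\le w^\rho$ of $c$. Then for every $x\in\Gamma_{D,c}$,
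$$\|\mu_{H,x}-\mu_{\can}\|_1\ll\rho^{C}k^{-1/(C\log\rho)}.$$
\end{thm}

Nothing is assumed about the size of $D$ or about the other prime factors of $c$. Taking $w=3$, we get equidistribution as $y\to\infty$ if $\#H_p\ge3$ for at least $\exp(2C^2(\log\log y)^2)$ primes $p\le y$.

\medskip
\noindent\emph{2. The threshold.} The hypothesis can be expressed through the size of the group. For $u\ge1$ put $\delta(u)=\exp(-\sqrt{\log u}/(4C))$.

\begin{thm}\label{thm:size}
Let $(D,c)\in\Omega$ with $c>1$, and suppose that every prime factor of $c$ is at most $c^{1/u}$. If
$$\prod_{p\mid c}\#H_p\ge2^{\omega(c)}c^{\delta(u)},$$
then $\|\mu_{H,x}-\mu_{\can}\|_1\ll\exp(-\sqrt{\log u})$ for every $x\in\Gamma_{D,c}$.
\end{thm}

Let $c\to\infty$ through square-free integers whose prime factors are at most a fixed power of $\log c$. We may take $u\asymp\log c/\log\log c$, and $\omega(c)\ge u$, so $c^{\delta(u)}=e^{o(\omega(c))}$. Hence, if $H$ is generated by its inertia subgroups and
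$$\#H\ge(2+\eps)^{\omega(c)},$$
then all its orbits equidistribute. The right-hand side is $d^{O(1/\log\log d)}$. The constant $2$ is optimal, and so is the condition $w\ge3$:

\begin{prop}\label{prop:sharp}
Let $N=r=1$, $\ell_1=37$ and $D=-8$. There are infinitely many square-free $c$, with all prime factors $O(\log c)$, and subgroups $H=\prod_{p\mid c}H_p$ with every $\#H_p=2$, such that some $H$-orbit reduces to just one of the three supersingular points.
\end{prop}

\noindent\emph{3. Torsion subgroups and arbitrary subgroups.} The group in Proposition~\ref{prop:sharp} is the $2$-torsion of the ring class group. Higher torsion behaves differently.

\begin{cor}\label{cor:torsion}
Fix $D$ and an integer $j\ge3$. Let $c$ be the product of the primes $p\le y$ not dividing $N\ell_1\cdots\ell_r$, and let $H$ be the $j$-torsion subgroup of $\Gal(K[c]/K)$. Then $\mu_{H,x}\to\mu_{\can}$ as $y\to\infty$, uniformly in $x$.
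\end{cor}

For square-free $c$ put $n_p=p-\left(\frac Dp\right)$ and $g_{D,c}=\prod_{p\mid c}n_p\big/\lcm_{p\mid c}n_p$.

\begin{cor}\label{cor:all}
Let $c>1$ be square-free, with all prime factors at most $c^{1/u}$. The conclusion of Theorem~\ref{thm:size} holds for every subgroup $H$ with $\#H\ge h_D\,g_{D,c}^2\,2^{\omega(c)}c^{\delta(u)}$.
\end{cor}

\begin{rem}
Corollary~\ref{cor:all} contains the supersingular analogue of the conjecture of Michel and Venkatesh whenever $|D|$, $g_{D,c}$ and the prime factors of $c$ are $c^{o(1)}$. We do not prove that analogue in general. Our method needs many primes in the conductor, and gives nothing when $c$ is $1$ or a prime. We also do not claim that the number of primes required in Theorem~\ref{thm:main} is optimal.
\end{rem}

\noindent\emph{4. The method.} The orbit consists of the targets of a family of isogenies whose kernel may be varied independently at each prime. Varying the kernel at some primes preserves the family, and multiplies the matrix of the isogeny at every other prime $P$ by a rational quaternion. A height argument shows that these quaternions avoid the proper subgroups of $\SL_2(\F_P)$ for most $P$, unless they lie in a torus. A torus accounts for only two choices at each prime. So the matrices at $P$ spread out a little. This makes the quaternions more random, and the argument feeds on itself.

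Several ingredients come from elsewhere. Section~\ref{sec:growth} follows Bourgain and Gamburd \cite{BG} and rests on Helfgott's theorem \cite{He}. The lifting from $P$ to $P^2$ is as in \cite{BV}, and Lemma~\ref{lem:lines} is a variant of Bourgain's incidence theorem \cite{Bo}. Section~\ref{sec:escape} combines the principle of the larger sieve \cite{Ga} with a greedy decomposition like that of \cite{GLMWZ}. Approximate independence is obtained by conditioning on random coordinates, as in \cite{Mo,RT}. The use of invariance to turn a little entropy into equidistribution is in the spirit of measure rigidity \cite{Li}.

\section{Heegner points and boxes of isogenies}\label{sec:boxes}

From now on $\E=(\E_1,\dots,\E_r)$ denotes a tuple of supersingular enhanced curves in characteristics $\ell_1,\dots,\ell_r$, with underlying curves $E_i$. Subgroups, quotients and isogenies of tuples are taken coordinatewise. We fix a representative $\E_s$ of each $s\in X$.

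\subsection{Boxes}
Let $V$ be a finite set of primes not dividing $N\ell_1\cdots\ell_r$. A \emph{box of width $w$ on $V$} consists of a tuple $\E$ and, for each $p\in V$, a set $A_p$ of $w$ tuples of subgroups of order $p$, any two of which differ in every coordinate. Its \emph{law} $\mu_A$ is the distribution in $X$ of $\E/\bigoplus_pa_p$, where the $a_p\in A_p$ are independent and uniform.

\begin{lem}\label{lem:box}
If $V$ consists of prime divisors of $c$ with $\#H_p\ge w$, then $\mu_{H,x}$ is a convex combination of laws of boxes of width $w$ on $V$.
\end{lem}

\begin{proof}
Put $q=\prod_{p\in V}p$ and $\cO'=\cO_{c/q}$, so that $\cO_c=\Z+q\cO'$. The reciprocity map sends
$$U_p:=(\cO'\otimes\Z_p)^\times/(\cO_c\otimes\Z_p)^\times=(\cO'/p\cO')^\times/\F_p^\times$$
onto $\Gal(K[c]/K[c/p])$. Let $U_p'\subset U_p$ be the preimage of $H_p$. The set $Hx$ is a union of orbits of $\prod_pU'_p$, so it suffices to consider one of these.

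Let $\C/\fa$ be the curve underlying a point of this orbit, where $\fa$ is an invertible $\cO_c$-ideal. Put $\fa'=\fa\cO'$ and $E'=\C/q\fa'$. Since $(q,N)=1$, the level structure passes to $E'$. We have $\C/\fa=E'/\bigoplus_pC_p$, where $C_p$ is the line spanned by a generator of the free $\cO'/p\cO'$-module $E'[p]$. Thus the lines $vC_p$, for $v\in U_p$, are distinct. By the main theorem of complex multiplication, $(v_p)$ carries our point to $E'/\bigoplus_pv_p^{-1}C_p$.

Reduction at $\ell_i$ is injective on $E'[q]$ and commutes with these quotients. Averaging over all choices of $w$-element subsets of the groups $U'_p$ gives the lemma.
\end{proof}

Theorem~\ref{thm:main} will be deduced from the following statement, which does not involve complex multiplication.

\begin{thm}\label{thm:box}
Let $y$ be sufficiently large, let $V$ be a set of $k$ primes in $(\sqrt y,y]$, and let $3\le w\le y^{1/4}$ and $y\le w^\rho$. Every box of width $w$ on $V$ satisfies
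$$\|\mu_A-\mu_{\can}\|_1\ll\rho^Ck^{-1/(C\log\rho)}.$$
\end{thm}

\subsection{The Hecke bound}
On the functions of mean zero on $X_i$, the Hecke operator $T_p$ is self-adjoint and has the eigenvalues of cusp forms of weight $2$. These are at most $2\sqrt p$ in absolute value. Hence, if $f:X\to[-2,2]$ satisfies $\mu_{\can}(f)=0$, then for every $\E$,
\begin{equation}\label{eq:hecke}
(p+1)^{-r}\sum_af(\E/a)\ll p^{-1/2},
\end{equation}
where $a$ runs over all tuples of subgroups of order $p$.

\section{Growth in $\SL_2$}\label{sec:growth}

For a prime $P\ge5$ put $G_P=\SL_2(\Z/P^2\Z)^r$ and $\overline G_P=\SL_2(\F_P)^r$. A probability measure on either group is \emph{$\sigma$-diffuse} if its image in $\overline G_P$ gives mass at most $1/\sigma$ to every coset of every proper subgroup. This property survives convolution with any probability measure and projection to a factor. We write $\check\nu(g)=\nu(g^{-1})$.

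A \emph{$Q$-approximate subgroup} is a symmetric set $\cA\ni1$ such that $\cA^2$ is covered by $Q$ translates of $\cA$. We use three known results, in which $Q\ge2$.
\begin{enumerate}
\item[(G1)] If $\mu$ is a symmetric probability measure on a finite group and $\|\mu*\mu\|_2\ge\|\mu\|_2/Q$, then there are a $Q^{O(1)}$-approximate subgroup $\cA$ and an element $g$ with $\#\cA\le Q^{O(1)}\|\mu\|_2^{-2}$ and $\mu(g\cA)\ge Q^{-O(1)}$ \cite[Lem.~1.4.1]{Ta}.
\item[(G2)] A $Q$-approximate subgroup of $\overline G_P$ either has at least $\#\overline G_P/Q^{O(1)}$ elements, or is covered by $Q^{O(1)}$ cosets of a proper subgroup \cite[Thm.~8.1]{BGGT}.
\item[(G3)] If every nontrivial irreducible representation of a finite group $G$ has dimension at least $m$, and $\#\cA>\#G/m^{1/3}$, then $\cA^3=G$ (Gowers; see \cite{NP}).
\end{enumerate}
For $\overline G_P$ one may take $m=(P-1)/2$. The same bound holds for $G_P$. Indeed, a representation which is nontrivial on the kernel $\mathfrak g=\mathfrak{sl}_2(\F_P)^r$ of $G_P\to\overline G_P$ contains a whole nontrivial $\overline G_P$-orbit of characters of $\mathfrak g$.

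\subsection{Flattening}

\begin{lem}\label{lem:lift}
If a symmetric set $\cA\ni1$ in $G_P$ surjects onto $\overline G_P$, then $\cA^{60r+1}=G_P$.
\end{lem}

\begin{proof}
Fix $i$, and for $g$ in the $i$th factor of $\overline G_P$ choose a lift $\tilde g\in\cA$. The map $\SL_2(\Z/P^2\Z)\to\SL_2(\F_P)$ does not split \cite[IV.3.4]{Se}. So some $\xi=\tilde g\tilde h(\widetilde{gh})^{-1}\in\mathfrak g$ has $\xi_i\ne0$. All conjugates of $\pm\xi$ lie in $\cA^5$, and after conjugating we may assume that the lower left entry $z$ of $\xi_i$ is nonzero.

Let $e=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $u_t=1+te$, both placed in the $i$th factor. Then $(\Ad u_t-1)(\Ad u_1-1)\xi=-2zte$. Hence the line $\F_Pe$ and its conjugates lie in $\cA^{20}$. Three of these span the $i$th factor of $\mathfrak g$, so $\mathfrak g\subset\cA^{60r}$.
\end{proof}

\begin{lem}\label{lem:flat}
There are $\eta_1>0$ and $\sigma_0$, depending on $r$, with the following property. Let $G$ be $G_P$ or $\overline G_P$, let $\sigma_0\le\sigma\le P$, and let $\mu$ be symmetric and $\sigma$-diffuse on $G$. Then for all $j\ge0$,
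$$\|\mu^{*2^j}\|_2^2\le\max(\sigma^{-\eta_1j},\ \sigma^{1/2}/\#G).$$
\end{lem}

\begin{proof}
Put $Q=\sigma^{\eta_1/2}$, with $\eta_1$ small and then $\sigma_0$ large. By iteration it suffices to show that $\|\mu*\mu\|_2\ge\|\mu\|_2/Q$ implies $\|\mu\|_2^2\le\sigma^{1/2}/\#G$.

Take $\cA$ from (G1). Since $\mu$ is $\sigma$-diffuse, the image of $\cA$ in $\overline G_P$ cannot satisfy the second alternative of (G2). By (G3), $\cA^3$ therefore surjects onto $\overline G_P$, and $\cA^{O(1)}=G$ by Lemma~\ref{lem:lift}. Thus $\#G\le Q^{O(1)}\#\cA\le Q^{O(1)}\|\mu\|_2^{-2}$.
\end{proof}

\begin{lem}\label{lem:gap}
For $0<\alpha\le1$ there is $\tau=\tau(\alpha,r)>0$ such that, for $P$ large, every $P^\alpha$-diffuse measure $\nu$ on $G_P$ has norm at most $P^{-\tau}$ in every unitary representation without invariant vectors.
\end{lem}

\begin{proof}
Put $\mu=\check\nu*\nu$ and choose $j$ with $\alpha\eta_1j\ge6r$. If $\pi$ is irreducible and nontrivial, Plancherel's formula and Lemma~\ref{lem:flat} give
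$$\|\pi(\nu)\|^{2^{j+2}}=\|\pi(\mu^{*2^j})\|^2\le\frac{\#G_P}{\dim\pi}\|\mu^{*2^j}\|_2^2\le\frac{2P^{1/2}}{P-1}.\qedhere$$
\end{proof}

\subsection{The action on the projective line}
It is essential that the next lemma allows $\sigma$ to be close to $1$.

\begin{lem}\label{lem:lines}
For each $b\ge1$ there is $\eta_2>0$ such that the following holds for $P$ large in terms of $b$. Let $2^{1/b}\le\sigma\le P$ and $1\le M\le\min(\sigma^b,P^{1/2})$. Let $\nu$ be $\sigma$-diffuse on $\SL_2(\F_P)$, and let $\lambda\ge0$ be a function on $\mathbb P^1(\F_P)$ with $\|\lambda\|_1\le1$ and $\|\lambda\|_2^2\le1/M$. Then $\|\nu*\lambda\|_2^2\le\sigma^{-\eta_2}/M$.
\end{lem}

\begin{proof}
Suppose that $\|\nu*\lambda\|_2^2>\sigma^{-\eta}/M$, where $0<\eta\le1$. With $\mu=\check\nu*\nu$ and $v=\lambda/\|\lambda\|_2$, and using $\|\lambda\|_2\ge\|\nu*\lambda\|_2$, we find
\begin{equation}\label{eq:v}
\langle\mu*v,v\rangle>\sigma^{-\eta},\qquad\|v\|_1^2\le M\sigma^{\eta}.
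\end{equation}

\emph{Large $\sigma$.} Choose $j$ with $\eta_1j\ge3b+1$, and take $\eta=2^{-j}/20$. Put $\mu'=\mu^{*2^j}$ and $\theta=\sigma^{-1/20}/2$. Lemma~\ref{lem:flat} with $r=1$ gives $M^3\|\mu'\|_2^2\le2/\sigma$. Since $\mu$ acts as a positive operator, Jensen's inequality gives $\langle\mu'*v,v\rangle\ge2\theta$. So the set $\Sigma$ of those $g$ with $\sum_zv(z)v(gz)\ge\theta$ has $\mu'(\Sigma)\ge\theta$.

If one term of this sum is at least $\theta/4$, then $z$ and $gz$ both lie in the set $\{v\ge\theta/4\}$, which has at most $16\theta^{-2}$ points. Such $g$ lie in $O(\theta^{-4})$ cosets of Borel subgroups, and have total mass $O(\sigma^{-4/5})$.

For every other $g\in\Sigma$, the sum of $\prod_{l=1}^3v(z_l)v(gz_l)$ over triples of distinct points is at least $3\theta^3/8$. At most two elements of $\SL_2(\F_P)$ carry a given triple to another. So there are $O(\theta^{-3}\|v\|_1^6)=O(M^3\sigma^{3/10})$ such $g$. By Cauchy--Schwarz their mass is $O(\sigma^{-7/20})$. This contradicts $\mu'(\Sigma)\ge\theta$ once $\sigma$ exceeds some $\sigma_1(b)$.

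\emph{Bounded $\sigma$.} If $\sigma\le\sigma_1$, then $\|v\|_1^2\le m:=\sigma_1^{b+1}$. So $\max v\ge m^{-1/2}$, while $v\ge m^{-1/2}/2$ at no more than $4m$ points. Hence $[m^{-1/2}/2,m^{-1/2}]$ contains an open interval, of some length $\Delta=\Delta(b)>0$, in which $v$ takes no value.

The set of points at which $v$ lies above this interval is nonempty and has at most $4m<P$ elements. Its stabilizer is therefore a proper subgroup. Outside the stabilizer we have $\|gv-v\|_2\ge\Delta$. Thus $\langle\mu*v,v\rangle\le1-(1-2^{-1/b})\Delta^2/2$, which contradicts \eqref{eq:v} if $\eta$ is small in terms of $b$.
\end{proof}

\section{Quasi-isogenies modulo primes}\label{sec:escape}

For each prime $P\nmid\ell_1\cdots\ell_r$, fix bases of the $P^2$-torsion of our curves on which the Weil pairing takes one fixed value in each characteristic. The matrix of an isogeny then has determinant equal to its degree.

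Let $n\ge2$ be square-free. Let $\cQ_n(s,s')$ be the set of tuples of quasi-isogenies $\gamma:\E_s\to\E_{s'}$ such that each $n\gamma_i$ is an isogeny of degree $n^2$, and put $\cQ_n(s)=\bigsqcup_{s'}\cQ_n(s,s')$. For $P\nmid n$, the matrix of $\gamma$ lies in $G_P$.

Write $B_i=\End(E_{s,i})\otimes\Q$ for the quaternion algebra ramified at $\ell_i$ and $\infty$. A subset of some $\cQ_n(s,s')$ is \emph{toric} if there are an index $i$ and a quadratic field $F\subset B_i$ such that $\gamma_i^{-1}\gamma'_i\in F$ for all $\gamma,\gamma'$ in the subset.

\subsection{Toric sets}

\begin{lem}\label{lem:count}
Let $F$ be an imaginary quadratic field and $\Lambda\subset F$ a set of elements of norm $1$. If $n^j\alpha^{-1}\alpha'$ is integral for all $\alpha,\alpha'\in\Lambda$, then $\#\Lambda\le6(j+1)^{\omega(n)}$.
\end{lem}

\begin{proof}
An element of norm $1$ is determined, up to one of at most six units, by its valuations at one prime above each split $p$. On $\Lambda$ this valuation is constant if $p\nmid n$, and varies by at most $j$ if $p\mid n$.
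\end{proof}

\begin{lem}\label{lem:height}
Put $C_1=482r^2$ and let $\Gamma\subset\cQ_n(s,s')$. Suppose that the image of $\Gamma$ in $\overline G_P$ lies in a coset of a proper subgroup for all $P$ in a set of primes not dividing $6n\ell_1\cdots\ell_r$, whose product exceeds $n^{C_1}$. Then $\Gamma$ is a union of at most $C_0$ toric sets, where $C_0$ is absolute.
\end{lem}

\begin{proof}
Let $\alpha,\beta$ range over $\Gamma^{-1}\Gamma$. Their coordinates have reduced norm $1$, and become endomorphisms after multiplication by $n^2$. Write $[\alpha,\beta]=\alpha\beta-\beta\alpha$.

For each of our primes, $\Gamma^{-1}\Gamma$ maps into a proper subgroup of $\overline G_P$. Since $\SL_2(\F_P)$ is perfect, this subgroup has proper image in one factor or in a product of two factors \cite[Lem.~5.2.2]{Ri}. By Goursat's lemma one of the following holds.

(a) Its image in some factor $i$ is proper. By Dickson's classification, the $60$th powers in this image are simultaneously triangular over $\overline\F_P$. So $\nr[\alpha_i^{60},\beta_i^{60}]$ vanishes modulo $P$.

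(b) For some $i\ne j$ and $u\in\GL_2(\F_P)$, its elements satisfy $h_j=\pm uh_iu^{-1}$. So $(\tr\alpha_i)^2-(\tr\alpha_j)^2$ and $\nr[\alpha_i,\beta_i]-\nr[\alpha_j,\beta_j]$ vanish modulo $P$.

These rational numbers have absolute value at most $4$ and denominator dividing $n^{480}$. Counting indices, there are at most $r^2$ cases. One of them occurs for primes whose product exceeds $n^{482}\ge4n^{480}$. The corresponding numbers then vanish for all $\alpha$ and $\beta$.

In case (b), suppose that $[\alpha_i,\beta_i]\ne0$. The elements $2\alpha_i-\tr\alpha_i$ and $[\alpha_i,\beta_i]$ anticommute, and their squares are the nonzero rationals $(\tr\alpha_i)^2-4$ and $-\nr[\alpha_i,\beta_i]$. The same relations hold in $B_j$. So $B_i\cong B_j$, which is false because $\ell_i\neq\ell_j$.

In both cases, then, the elements $\alpha_i^{60}$ commute with one another. If $\alpha_i^{60}\notin\Q$, it generates the same field as $\alpha_i$. So there is a quadratic field $F\subset B_i$ such that every $\alpha_i$ lies in $F$ or satisfies $\alpha_i^{120}=1$. Partition $\Gamma$ by the relation $\gamma_i^{-1}\gamma'_i\in F$. The $i$th coordinates of elements of different classes are at distance at least $|e^{2\pi\sqrt{-1}/120}-1|$ on the unit sphere of the four-dimensional space $\Hom(E_{s,i},E_{s',i})\otimes\R$. So the number of classes is absolutely bounded.
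\end{proof}

\subsection{Diffuse pieces}
Let $V$ be as in Theorem~\ref{thm:box}, let $S\subset V$ have $m\ge1$ elements, and put $n=\prod_{p\in S}p$. Set $\kappa=1/(4C_1)$.

\begin{lem}\label{lem:piece}
Let $\sigma>1$, and let $\nu_0$ be a measure on $\cQ_n(s)$ which gives mass at most $6\sigma^{-m}$ to every toric set. Let $\Gamma\subset\cQ_n(s,s')$ have mass greater than $6C_0\sigma^{-m/2}$. Then $\Gamma$ has a subset $\Pi$ of positive mass such that the normalized restriction $\nu_\Pi$ of $\nu_0$ to $\Pi$ is $\sigma^\kappa$-diffuse in $G_P$ for all but at most $2C_1m$ primes $P\in V\setminus S$.
\end{lem}

\begin{proof}
Start with $\Pi=\Gamma$. As long as $\nu_\Pi$ fails to be $\sigma^\kappa$-diffuse at a prime not yet used, intersect $\Pi$ with an offending coset. Suppose that this is done $2C_1m$ times. Then the primes used have product greater than $y^{C_1m}\ge n^{C_1}$, while $\nu_0(\Pi)>6C_0\sigma^{-m}$. This contradicts Lemma~\ref{lem:height}, so the process stops earlier.
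\end{proof}

\section{Equidistribution of boxes}\label{sec:proof}

Fix a box as in Theorem~\ref{thm:box}. We write $\mathbf P$, $\mathbf E$, $\mathbf H$ and $\mathbf I$ for probability, expectation, Shannon entropy and mutual information.

\subsection{A random isogeny and its moves}
Choose $a=(a_p)\in\prod_pA_p$ uniformly, and let $s\in X$ be the class of $\E/\bigoplus a_p$. Then choose $\phi:\E\to\E_s$ uniformly among the isogenies of enhanced curves with kernel $\bigoplus a_p$. Let $Z_p\in M_2(\Z/p^2\Z)^r$ be the matrix of $\phi$ on the $p^2$-torsion. For $T\subset V$ put
$$Z_T=\big(s,(Z_p)_{p\in T}\big).$$
The line $L_{p,i}=\phi_i(E_i[p])\in\mathbb P^1(\F_p)$ is a function of $Z_p$.

Let $S\subset V$ be nonempty and $n=\prod_{p\in S}p$. A \emph{move at $S$} replaces each $a_p$ with $p\in S$ by an independently chosen $a'_p$, and keeps the other coordinates. In a \emph{free} move $a'_p$ is uniform in $A_p$. In a \emph{forced} move it is uniform in $A_p\setminus\{a_p\}$. We choose $s'$ and $\phi'$ from $a'$ as before, define $Z'$ accordingly, and put $\gamma=\phi'\phi^{-1}$.

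\begin{lem}\label{lem:move}
For either kind of move:
\begin{enumerate}
\item $\phi'$ has the same law as $\phi$.
\item $\gamma\in\cQ_n(s,s')$, the kernel of $n\gamma$ is $\bigoplus_{p\in S}\phi(p^{-1}a'_p)$, and the conditional law of $\gamma$ given $\phi$ depends only on $Z_S$.
\item $Z'_P=\gamma Z_P$ for $P\in V\setminus S$.
\item As $a'_p$ runs over $A_p\setminus\{a_p\}$, the groups $\phi_i(p^{-1}a'_{p,i})$ are distinct, cyclic of order $p^2$, and contain $L_{p,i}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $a'$ is uniform. The kernel of $n\phi'$ is $\bigoplus_{p\in S}p^{-1}a'_p\oplus\bigoplus_{p\notin S}a_p$, which contains $\ker\phi$. So $n\gamma$ is an isogeny with the stated kernel. Given $\phi$ and $a'$, it is uniform among the isogenies $\E_s\to\E_{s'}$ with that kernel. Since $Z_p$ determines $a_p$ and the groups $\phi(p^{-1}a'_p)$, this proves (2), and (3) is clear.

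For (4), take a basis $e_1,e_2$ of $E_i[p^2]$ with $a_{p,i}=\langle pe_1\rangle$ and $a'_{p,i}=\langle pe_2\rangle$. Then $p^{-1}a'_{p,i}=\langle pe_1,e_2\rangle$. This group contains $E_i[p]$, and its quotient by $a_{p,i}$ is cyclic of order $p^2$. Distinct subgroups of $E_i[p^2]$ containing $a_{p,i}$ have distinct images.
\end{proof}

\subsection{Measuring conditional randomness}
An \emph{observable} $W$ is one of the families $(L_{P,i})_{P\in V}$, for a fixed $i$, or the family $(Z_P)_{P\in V}$. It takes values in a $G_P$-set $\cY_P$. This is $\mathbb P^1(\F_P)$ in the first case, and the union of the $G_P$-orbits of the possible values of $Z_P$ in the second. Under a move at $S\not\ni P$ we have $W'_P=\gamma W_P$.

A \emph{constraint} $\cM$ assigns to each $P$ a nonempty closed convex set $\cM_P$ of nonnegative functions on $\cY_P$, such that $0\le\lambda'\le\lambda\in\cM_P$ implies $\lambda'\in\cM_P$. For $0\le t<k$ define
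$$\eps_{\cM}(t)=\mathbf E\,\dist\big(\text{law of $W_P$ given $Z_T$},\ \cM_P\big).$$
Here the distance is the $\ell^1$-distance. The expectation is over $\phi$, a uniformly random set $T\subset V$ of size $t$, and a uniformly random $P\in V\setminus T$. All random sets of primes are chosen independently of $\phi$. The distance to a convex set is a convex function, so $\eps_{\cM}(t)$ is nondecreasing in $t$.

For $M\ge1$, let $\eps_M(t)$ be the maximum over $i$ of this quantity for the observable $L_{P,i}$ and the constraint $\|\lambda\|_2^2\le1/M$. It is nondecreasing in $M$, and $\eps_1=0$.

The next lemma is where the hypothesis $w\ge3$ is decisive.

\begin{lem}\label{lem:source}
Let $M\ge1$ and $\sigma=\max(w,M)^{1/40}$. Let $T$ and $S=\{p_1,\dots,p_m\}$ be uniformly random disjoint subsets of $V$ of given sizes, with $S$ randomly ordered and $\#T+m\le t<k$. Make a move at $S$, free if $M\le\max(w,6^8)$ and forced otherwise. Let $\nu$ be the law of $\gamma$ given $Z_T$. Then there are measures $\nu_0\le\nu$, depending on $T$, $S$ and $Z_T$, which give mass at most $6\sigma^{-m}$ to every toric set and satisfy
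$$\mathbf E\|\nu-\nu_0\|_1\le2r\eps_M(t).$$
\end{lem}

\begin{proof}
\emph{Free move.} Here $\sigma\le w/2$, because $6^{1/5}<3/2$. Condition on $\phi$. A value of $\gamma_i$ determines $a'$, so it has probability at most $w^{-m}$. Let $\gamma=\phi'\phi^{-1}$ and $\gamma'=\phi''\phi^{-1}$ be two outcomes with the same target. The kernels of $\phi'$ and $\phi''$ agree outside $S$, so $n\phi''_i\phi_i'^{-1}$ is an endomorphism. Its conjugate $n\gamma_i^{-1}\gamma'_i$ is therefore integral. By Lemma~\ref{lem:count} with $j=1$, a toric set has probability at most $6(2/w)^m$. Averaging over $\phi$, we may take $\nu_0=\nu$.

\emph{Forced move.} Let $\lambda_{i,j}$ be the law of $L_{p_j,i}$ given $Z_{T\cup\{p_1,\dots,p_{j-1}\}}$. Given $\phi$, \emph{accept} each pair $(i,j)$ with probability $\min(1,M^{-1/2}/\lambda_{i,j}(L_{p_j,i}))$, independently of the other pairs and of the move. Functions with $\|\lambda\|_2^2\le1/M$ are bounded by $M^{-1/2}$. So the probability that $(i,j)$ is rejected is
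$$\mathbf E\sum_z\big(\lambda_{i,j}(z)-M^{-1/2}\big)_+\le\eps_M(t).$$
Let $\nu_0$ be the part of $\nu$ coming from the event that, for every $i$, at least $m/2$ of the pairs $(i,j)$ are accepted. Markov's inequality gives the bound for $\mathbf E\|\nu-\nu_0\|_1$.

Fix $i$, lines $z_1,\dots,z_m$, and a set $I$ of indices. Condition successively, starting from the largest index. Given $Z_T$, the probability that $(i,j)$ is accepted and $L_{p_j,i}=z_j$ for all $j\in I$ is then seen to be at most $M^{-\#I/2}$. By Lemma~\ref{lem:move}(2) and (4), $\gamma_i$ determines all the $L_{p_j,i}$. So each value of $\gamma_i$ has $\nu_0$-mass at most $2^mM^{-m/4}$. By Lemma~\ref{lem:count} with $j=2$, a toric set has mass at most $6(6M^{-1/4})^m\le6M^{-m/8}\le6\sigma^{-m}$.
\end{proof}

\subsection{The inductive step}

\begin{prop}\label{prop:step}
Let $\cM$ and $\cM'$ be constraints for an observable $W$. Let $M\ge1$, $\beta>1$ and $\sigma=\max(w,M)^{1/40}$. Suppose that $\beta\,\nu*\lambda\in\cM'_P$ whenever $\lambda\in\cM_P$ has mass at most $1$ and $\nu$ is $\sigma^\kappa$-diffuse on $G_P$. Let $R\ge1120r\rho$ and $t_1\ge1$ be integers with $t:=R^2t_1\le k/2$. Then
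$$\eps_{\cM'}(t_1)\le\eps_{\cM}(t)+2r\eps_M(t)+O\Big(\frac1R+\frac{\log y}{R\log\beta}\Big).$$
\end{prop}

\begin{proof}
\emph{1. Choice of scale.} Put $m=Rt_1$. Let $h(j)$ be the average of $\mathbf H(Z_P\mid Z_T)$ over $\#T=j$ and $P\notin T$. It is nonincreasing and lies in $[0,8r\log y]$. So some $t_0\in\{m,2m,\dots,(R-1)m\}$ satisfies $h(t_0)-h(t_0+m)\ll(\log y)/R$.

Choose uniformly at random disjoint sets $T$, $S$, $\{P\}$ with $\#T=t_0$ and $\#S=m$, and a subset $T_1\subset T$ of size $t_1$. Make the move at $S$ prescribed by Lemma~\ref{lem:source}. By Lemma~\ref{lem:move}(2) and the data processing inequality,
\begin{equation}\label{eq:info}
\mathbf E\,\mathbf I(\gamma;W_P\mid Z_T)\le\mathbf E\,\mathbf I(Z_S;Z_P\mid Z_T)=h(t_0)-h(t_0+m)\ll\frac{\log y}R.
\end{equation}

\emph{2. Decomposition of the move.} Fix $T$, $T_1$, $S$ and a value of $Z_T$, and take $\nu$ and $\nu_0$ from Lemma~\ref{lem:source}. Sort the elements of $\cQ_n(s)$ by their target and by their matrices in $G_p$ for $p\in T_1$. On each class $Z'_{T_1}$ is constant. The number of classes is at most $\#X\cdot y^{6rt_1}\le y^{7rt_1}\le\sigma^{m/4}$, by the lower bound on $R$.

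Use Lemma~\ref{lem:piece} to remove pieces $\Pi$ from each class for as long as possible. What remains has total mass at most $6C_0\sigma^{-m/4}\ll1/R$. The pieces do not depend on $P$, which is uniform among at least $k/2$ primes. So a given $\nu_\Pi$ fails to be $\sigma^\kappa$-diffuse in $G_P$ with probability $O(m/k)=O(1/R)$. Let $\nu_1$ be the restriction of $\nu_0$ to the pieces which are $\sigma^\kappa$-diffuse in $G_P$. Then
\begin{equation}\label{eq:nu}
\mathbf E\|\nu-\nu_1\|_1\le2r\eps_M(t)+O(1/R).
\end{equation}

\emph{3. Comparison with a product.} Let $\pi$ be the joint law of $(\gamma,W_P)$ given $Z_T$. Its marginals are $\nu$ and, say, $\lambda$. Let $\lambda_1\le\lambda$ be a nearest point of $\cM_P$. For $z\ge0$ we have $z\log z-z+1\ge(z-\beta)_+\log\beta$. So the mass of $(\pi-\beta\,\nu\otimes\lambda)_+$ is at most the relative entropy of $\pi$ with respect to $\nu\otimes\lambda$, divided by $\log\beta$. Put
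$$\pi_1=\min(\pi,\ \beta\,\nu\otimes\lambda)\cdot\Big(\frac{\nu_1}{\nu}\otimes\frac{\lambda_1}{\lambda}\Big),$$
with $0/0=0$. Then $\pi_1\le\pi$ and $\pi_1\le\beta\,\nu_1\otimes\lambda_1$. By \eqref{eq:info} and \eqref{eq:nu},
\begin{equation}\label{eq:loss}
\mathbf E\|\pi-\pi_1\|_1\le\eps_{\cM}(t)+2r\eps_M(t)+O\Big(\frac1R+\frac{\log y}{R\log\beta}\Big).
\end{equation}

\emph{4. Invariance.} Keep the sets of primes fixed. Push $\pi_1$ forward to the pair $(Z'_{T_1},W'_P)$ and average over $Z_T$. This gives a measure $\tilde\pi$ which is dominated by the law of that pair.

Fix a value $z$ of $Z'_{T_1}$. Since $W'_P=\gamma W_P$, the function $\tilde\pi(z,\cdot)$ is dominated by a combination of the functions $\beta\,\nu_\Pi*\lambda_1\in\cM'_P$. The weights are nonnegative and have sum at most $\mathbf P(Z'_{T_1}=z)$. Hence $\tilde\pi(z,\cdot)/\mathbf P(Z'_{T_1}=z)$ lies in $\cM'_P$.

So the expected distance from the law of $W'_P$ given $Z'_{T_1}$ to $\cM'_P$ is at most $1-\|\tilde\pi\|_1$. By Lemma~\ref{lem:move}(1), $(Z'_{T_1},W'_P)$ has the same law as $(Z_{T_1},W_P)$. Averaging over the sets of primes and using \eqref{eq:loss} proves the proposition.
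\end{proof}

\subsection{Proof of Theorem~\ref{thm:box}}
We shall apply Proposition~\ref{prop:step} a total of $J=J_1+J_2=O_r(\log\rho)$ times, where $J_1$ and $J_2$ are defined below and do not depend on $R$. Put $R=\lfloor(k/2)^{1/(2J)}\rfloor$. We begin at $t=R^{2J}$ and divide $t$ by $R^2$ at each step. If $R<1120r\rho$, then $k^{1/(2J)}\ll\rho$ and the theorem is trivial. Otherwise it suffices to prove that
\begin{equation}\label{eq:goal}
\|\mu_A-\mu_{\can}\|_1\ll\rho^{O(1)}R^{-1/4}.
\end{equation}

\noindent\emph{1. The lines spread out.} Let $1\le M\le y^{1/4}$, so that $M\le P^{1/2}$ for all $P\in V$. Apply Lemma~\ref{lem:lines} with $b=40/\kappa$ and with $\max(w,M)^{1/b}$ in place of $\sigma$. Put $\eta=\eta_2/(4b)$. The hypothesis of Proposition~\ref{prop:step} then holds for each observable $L_{P,i}$, with the constraints $\|\lambda\|_2^2\le1/M$ and $\|\lambda\|_2^2\le1/M'$, where
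$$\beta=\max(w,M)^{\eta},\qquad M'=M\max(w,M)^{2\eta}.$$
Since $\log y/\log\beta\ll\rho$, we obtain
$$\eps_{M'}(t/R^2)\le(2r+1)\eps_M(t)+O(\rho/R).$$
Start from $M=1$. The first step gives $M=w^{2\eta}$, and each later step multiplies $\log M$ by at least $1+2\eta$. So $M$ passes $y^{1/4}$ after $J_1=O_r(\log\rho)$ steps, and
\begin{equation}\label{eq:phase1}
\eps_{y^{1/4}}(t)\ll\rho^{O(1)}/R\qquad\text{for }t\le R^{2J_2}.
\end{equation}

\noindent\emph{2. The matrices become uniform.} Now take $M=y^{1/4}$ and $W_P=Z_P$. Then $\sigma^\kappa\ge P^{\kappa/160}$. Let $\tau$ be given by Lemma~\ref{lem:gap} for $\alpha=\kappa/160$. Put $J_2=\lceil(8r+4)/\tau\rceil$, and define $\beta$ and $\beta_*$ by
$$\beta^{J_2}=\beta_*=1+wR^{-1/2}.$$
By concavity of the logarithm, $\log\beta\gg R^{-1/2}\log w$.

Let $\cN_j$ be the constraint consisting of the $\lambda$ with $0\le\lambda\le\beta^j(\Theta+\psi)$. Here $\Theta$ is any $G_P$-invariant probability measure on $\cY_P$, and $\psi$ is any function with sum zero on each orbit and $\|\psi\|_2\le y^{-j\tau/2}$. Every probability measure lies in $\cN_0$. By Lemma~\ref{lem:gap}, Proposition~\ref{prop:step} applies to $\cN_j$ and $\cN_{j+1}$. With \eqref{eq:phase1} this gives $\eps_{\cN_{J_2}}(0)\ll\rho^{O(1)}R^{-1/2}$.

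For $j=J_2$ we have $\|\psi\|_1\le y^{4r}\|\psi\|_2\le y^{-2}$. Also $\beta_*\le y$ and $y\ge k\ge R^2$. Consequently there are a prime $P\in V$ and a $G_P$-invariant probability measure $\Theta$ on $X\times\cY_P$ such that the law $\Lambda$ of $(s,Z_P)$ satisfies
$$\eps:=\|(\Lambda-\beta_*\Theta)_+\|_1\ll\rho^{O(1)}R^{-1/2}.$$
Write $\min(\Lambda,\beta_*\Theta)=h\Theta$. Then $0\le h\le\beta_*$ and $1-\eps\le\Theta(h)\le1$, so
\begin{equation}\label{eq:chi}
\Theta\big((h-1)^2\big)\le wR^{-1/2}+2\eps.
\end{equation}

\noindent\emph{3. A last move.} Let $f:X\to[-2,2]$ satisfy $\mu_{\can}(f)=0$. Define
$$\Phi(s,Z)=\frac1{w-1}\sum_{a\in A_P,\ a\ne\ker Z}f\big(\E_s/Z(P^{-1}a)\big).$$
Lemma~\ref{lem:move}, for the forced move at $\{P\}$, shows that $\mu_A(f)=\Lambda(\Phi)$.

We estimate the moments of $\Phi(s,gZ)$ for uniform $g\in G_P$. Condition on the tuple $L$ of image lines of $gZ$ modulo $P$. In each coordinate, the cyclic subgroups of order $P^2$ containing $L$ are $\langle e_1+Pze_2\rangle$ with $z\in\F_P$, for a suitable basis. The stabilizer of $L$ acts on them through all the maps $z\mapsto v^2z+z_0$. Let $F:\F_P^r\to[-2,2]$ give the value of $f$ at the corresponding quotient of $\E_s$. Its mean $\widehat F(0)$ is an average over $P^r$ of the $(P+1)^r$ neighbours of $\E_s/L$. By \eqref{eq:hecke} it is $O(P^{-1/2})$.

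Each term of $\Phi$ has conditional mean $\widehat F(0)$. By Lemma~\ref{lem:move}(4), two distinct terms are the values of $F$ at $(z_i)$ and $(z_i+\theta_iv_i^2)$. Here the $\theta_i\ne0$ are fixed, while $z_i\in\F_P$ and $v_i\in\F_P^\times$ are independent and uniform. By Parseval's identity and the bound for quadratic Gauss sums, the product of these values has mean $\widehat F(0)^2+O(P^{-1/2})$. Since $w\le P^{1/2}$, we conclude that
$$\Theta(\Phi)\ll P^{-1/2},\qquad\Theta(\Phi^2)\ll1/w.$$
Finally, by Cauchy--Schwarz and \eqref{eq:chi},
$$|\mu_A(f)|\le2\eps+|\Theta(\Phi)|+|\Theta((h-1)\Phi)|\ll\eps^{1/2}+P^{-1/2}+R^{-1/4}.$$
As $P>\sqrt y\ge R$, this proves \eqref{eq:goal}.\qed

\subsection{Proof of the main theorem}
The $k$ primes of Theorem~\ref{thm:main} satisfy $p+1\ge\#H_p\ge w$, so they lie in $(\sqrt w,w^\rho]$. Hence, for some $y\le w^\rho$, a set $V$ of $k'\gg k/\log\rho$ of them lies in $(\sqrt y,y]$. Replacing $k$ by $k'$ changes the asserted bound by a bounded factor.

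If $y$ is bounded then so is $k'$, and there is nothing to prove. Otherwise replace $w$ by $\min(w,\lfloor y^{1/4}\rfloor)$. Since $\rho\ge5$, we still have $y\le w^\rho$. Now apply Lemma~\ref{lem:box} and Theorem~\ref{thm:box}.\qed

\section{The threshold and other consequences}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
We may assume that $u$ is large. Put $\delta=\delta(u)$ and $y=c^{1/u}$. Call $p\mid c$ good if $\#H_p>2p^{\delta/2}$. Since $\#H_p\le2p$ always, the hypothesis shows that the good primes have product at least $c^{\delta/2}=y^{\delta u/2}$.

Let $k_j$ be the number of good primes in $(y^{2^{-j-1}},y^{2^{-j}}]$. Then $\sum_{j\ge0}2^{-j}k_j\ge\delta u/2$, so some $k_j\ge\delta u/4$. Let $w\ge3$ be the least value of $\#H_p$ among these $k_j$ primes. They are all at most $w^\rho$, where $\rho=5/\delta$. We have $k_j\ge u/\rho$ and $\log\rho\le\sqrt{\log u}/(2C)$. So Theorem~\ref{thm:main} gives the bound
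$$\rho^C(u/\rho)^{-1/(C\log\rho)}\ll\exp\big(\tfrac12\sqrt{\log u}-2\sqrt{\log u}\big).\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:torsion}]
For large $y$ we have $\#H_p=j$ at every split prime $p\equiv1\pmod j$ dividing $c$. These are a positive proportion of the primes up to $y$. Apply Theorem~\ref{thm:main} with $w=j$ and $\rho=\log y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
We may assume that $u>1$, so that $c$ is not prime. The groups $U_p$ of Lemma~\ref{lem:box} are then cyclic of order $n_p$ and embed in $\Gal(K[c]/K)$. Their product maps onto $\Gal(K[c]/K[1])$. Let $\tilde H\subset\prod_{p\mid c}U_p$ be the preimage of $H$, so that $\#\tilde H\ge\#H/h_D$.

Put $m_p=\lcm_{p'\ne p}n_{p'}$. The $m_p$th powers of elements of $\tilde H$ lie in $\tilde H\cap U_p\cong H_p$. So the projection of $\tilde H$ to $U_p$ has order at most $\gcd(n_p,m_p)\#H_p$. Comparing valuations at each prime shows that $\prod_p\gcd(n_p,m_p)\le g_{D,c}^2$. Hence $\prod_p\#H_p\ge\#H/(h_Dg_{D,c}^2)$, and Theorem~\ref{thm:size} applies.
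\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $E/\Q$ have complex multiplication by $\Z[\theta]$, where $\theta^2=-2$, and good reduction at $37$. The prime $37$ is inert in $K$. So the Frobenius $\pi$ of the reduction satisfies $\pi^2=-37$ and $\pi\theta=-\theta\pi$.

Let $c$ be the product of the odd primes $p\le y$ with $\left(\frac{-2}p\right)=-1$ and $\left(\frac{-37}p\right)=1$. Then $\log c\sim y/4$ and $\Gal(K[c]/K)=\prod_{p\mid c}U_p$. Let $H_p\subset U_p$ be generated by $\theta$. It has order $2$, so $H=\prod_pH_p$ is the $2$-torsion subgroup.

On the $p$-torsion of the reduction, $\pi$ has two eigenlines, and $\theta$ exchanges them. Lift them to lines $C_p^\pm\subset E[p]$. The $2^{\omega(c)}$ curves $E/\bigoplus_pC_p^\pm$ have conductor $c$ and form an $H$-orbit. Their kernels reduce to $\pi$-stable subgroups, so their reductions are all defined over $\F_{37}$. The supersingular $j$-invariants in characteristic $37$ are $8$ and $3\pm\sqrt{15}$, and only the first lies in $\F_{37}$.
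\end{proof}

\end{document}
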